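\documentclass[letterpaper, oneside]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}

\title{Hermite constants of function fields in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Hermite constant $c(n,K)$ of a function field $K$ of genus $g$ over a finite field measures how far the slope of a vector bundle of rank $n$ can exceed the degrees of its rational line subbundles. Minkowski's theorem gives $c(n,K)\le g$, whereas the bound over an algebraically closed field is $(1-1/n)g$. We show that Minkowski's bound is optimal in every rank and over every finite field. We also show that, in every rank, it can be lowered by a term linear in $g$ when $K$ has many places of small degree.
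\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a curve of genus $g$ over a finite field $\F_q$, and let $K$ be its function field. For a vector bundle $E$ on $C$, let $\mu(E)$ be its slope and $m(E)$ the largest degree of a line subbundle defined over $\F_q$. The maximum of $\mu(E)-m(E)$ over all bundles of rank $n$ is denoted $c(n,K)$. It is the function field analogue of the logarithm of Hermite's constant.

Such a constant was introduced by Hurlburt and Thunder \cite{HT}, who conjectured its value and proved the conjecture in many cases. The analogue of Minkowski's theorem, which underlies Siegel's lemma over function fields \cite{Th1}, is the inequality $c(n,K)\le g$. Lower bounds come from averaging, as in the Minkowski--Hlawka theorem \cite{Th2}. For large $q$ they have main term $(1-1/n)g$, and they reach $g$ only when $n$ is about as large as $g$. The quantity $(1-1/n)g$ is also the upper bound of Nagata \cite{Na} and Mukai--Sakai \cite{MS} over an algebraically closed field. So for fixed $n$ and growing $g$ there is a gap of size $g/n$, and the problem is to find the correct coefficient of $g$ in Minkowski's theorem.

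We show that this coefficient is $1$, for every $n\ge2$ and every $q$. More precisely, $c(n,K)=g$ as soon as $K$ is a separable extension of $\F_q(t)$ of degree $n$ in which two rational places do not split (Corollary \ref{equality}). Such fields have unbounded genus. In particular the theorem of Mukai and Sakai fails over every finite field, in every rank, by an amount linear in $g$ (Theorem \ref{optimal}).

We also show that there is no rank in which Minkowski's bound is attained by all fields. Equality forces $\#C(\F_q)\le q^n+1$, and in general $g-c(n,K)$ is at least a logarithmic derivative of the zeta function of $K$, up to an error $O(\log g)$ (Theorem \ref{upper}). Thus $c(n,K)$ is not a function of $n$, $q$ and $g$, and $g-c(n,K)$ takes a whole range of sizes (Section \ref{sec:range}). We do not determine $c(n,K)$ for every $K$, and we prove no converse to Corollary \ref{equality}.

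Our extremal bundles are maximal orders in division algebras. The principle that such algebras produce lattices without degenerate vectors is well known in coding theory \cite{SRS,BC}. The point here is that it applies to all twists by line bundles on $C$ at once. When the two places are inert, Corollary \ref{equality} can also be deduced from Drinfeld's vanishing lemma \cite{Dr,Mu}. The upper bound adapts the averaging argument of Plotkin \cite{Pl}.

\section{Notations and definitions}

Throughout, $k=\F_q$ has characteristic $p$ and $n\ge 2$ is an integer. Curves are smooth, projective and geometrically connected over $k$, and function fields have constant field $k$. All bundles and all maps between them are defined over $k$. We identify the places of $K=k(C)$ with the closed points of $C$, and we put
$$N_j(K)=\#C(\F_{q^j})=\sum_{\deg v\,\mid\, j}\deg v,\qquad N(K)=N_1(K).$$

For a vector bundle $E$ on $C$ we write $\mu(E)=\deg E/\rk E$. The Riemann--Roch theorem reads
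\begin{equation}\label{RR}
\chi(E)=\rk E\cdot(\mu(E)+1-g).
\end{equation}
By a theorem of F.~K.~Schmidt, $C$ carries line bundles of every degree \cite[Chapter 5]{St}.

Let $A$ be a line bundle and $s$ a nonzero section of $E\otimes A^{-1}$. We write $\dv(s)$ for the largest effective divisor on which $s$ vanishes. Then $s$ identifies $A(\dv(s))$ with a subbundle of $E$.

\begin{defn}
Let $m(E)$ be the largest degree of a line subbundle of $E$. Equivalently, it is the largest degree of a line bundle $A$ with $H^0(E\otimes A^{-1})\ne0$. The \emph{Hermite constant of $K$ in rank $n$} is
$$c(n,K)=\sup_{\rk E=n}\ (\mu(E)-m(E)).$$
\end{defn}

The difference $\mu(E)-m(E)$ does not change when $E$ is tensored with a line bundle. We recall Minkowski's bound.

\begin{lemma}\label{mink}
We have $c(n,K)\le g$. The supremum is attained and lies in $\frac1n\Z$.
\end{lemma}
\begin{proof}
Take $A$ of degree $m(E)+1$. Then $H^0(E\otimes A^{-1})=0$, so $\chi(E\otimes A^{-1})\le0$. By \eqref{RR} this means $\mu(E)-m(E)\le g$. Finally $\mu(E)-m(E)\in\frac1n\Z$.
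\end{proof}

\begin{lemma}\label{sum}
If $c(n_1,K)=c(n_2,K)=g$, then $c(n_1+n_2,K)=g$.
\end{lemma}
\begin{proof}
After twisting we may choose $E_i$ of rank $n_i$ with $m(E_i)=0$ and $\mu(E_i)=g$. Then $E_1\oplus E_2$ has slope $g$, and $m(E_1\oplus E_2)=\max(m(E_1),m(E_2))=0$.
\end{proof}

\begin{defn}
Let $K/F$ be a finite separable extension of function fields. A place $v$ of $F$ is \emph{non-split} in $K$ if exactly one place $w$ of $K$ lies above it. In this case $[K_w:F_v]=[K:F]$.
\end{defn}

Inert places and totally ramified places are non-split.

\section{Bundles attaining Minkowski's bound}

In this section $\pi:C\to B$ is a separable morphism of curves of degree $n$. We write $F=k(B)$ and let $\gamma$ be the genus of $B$. We assume that two distinct places $v_1,v_2$ of $F$ are non-split in $K$, and we put $\delta=\deg v_1+\deg v_2$.

\subsection{A division algebra containing $K$}
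We use the following facts on central simple algebras over global fields \cite[\S\S 28, 31, 32]{Re}.
\begin{itemize}
\item The local invariants identify $\Br(F)$ with the kernel of the sum map $\bigoplus_v\Q/\Z\to\Q/\Z$.
\item A finite extension of local fields multiplies the invariant by its degree.
\item The index of a division algebra divides the degree of any finite splitting field. A splitting field whose degree equals the index embeds in the algebra.
\end{itemize}

\begin{lemma}\label{algebra}
There is a central division algebra $D$ over $F$, of dimension $n^2$ and containing $K$, with invariant $1/n$ at $v_1$, $-1/n$ at $v_2$, and $0$ elsewhere.
\end{lemma}
\begin{proof}
The invariants add up to $0$, so they define a central division algebra $D$. Its index is a multiple of its local index at $v_1$, which is $n$. The local degrees of $K$ above $v_1$ and $v_2$ are equal to $n$. Hence all invariants of $D\otimes_FK$ vanish, and $K$ splits $D$. So the index of $D$ is exactly $n$, and $K$ embeds in $D$.
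\end{proof}

We fix an embedding $K\subset D$.

\subsection{The Euler characteristic of a maximal order}
We regard $D$ as a constant sheaf on $B$. An \emph{order} is a coherent $\cO_B$-subalgebra of $D$ with generic fibre $D$. It is a vector bundle of rank $n^2$ on $B$.

\begin{lemma}\label{order}
There is a maximal order $\cD$ containing $\pi_*\cO_C$, and
$$\chi(\cD)=n^2(1-\gamma)-\tfrac12\,n(n-1)\,\delta .$$
\end{lemma}
\begin{proof}
Let $\Lambda_0\subset D$ be a coherent subsheaf with generic fibre $D$, and put $\Lambda=\pi_*\cO_C\cdot\Lambda_0$. The local sections $a$ of $D$ with $a\Lambda\subset\Lambda$ form an order containing $\pi_*\cO_C$. This order is maximal at all but finitely many places. Enlarging its stalks at the remaining places gives $\cD$ \cite[\S 10]{Re}.

The reduced trace form gives an injection $\cD\to\cD^\vee$. At a place $v\ne v_1,v_2$ the completion of $\cD$ is a matrix algebra over the completed local ring, so the injection is an isomorphism there.

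At $v_i$ the completion is the valuation ring $\Delta$ of a local division algebra of index $n$. If $\mathfrak P$ is its maximal ideal, then $\Delta/\mathfrak P$ has degree $n$ over the residue field of $v_i$, and the dual lattice of $\Delta$ is $\mathfrak P^{1-n}$ \cite[\S 14]{Re}. So the cokernel of $\cD\to\cD^\vee$ has length $n(n-1)$ at $v_i$. Therefore
$$-2\deg\cD=\deg\cD^\vee-\deg\cD=n(n-1)\delta,$$
and the formula follows from the Riemann--Roch theorem on $B$.
\end{proof}

\subsection{Line subbundles of a maximal order}
Right multiplication makes $\cD$ a coherent $\pi_*\cO_C$-module. Since $\pi$ is finite, there is a coherent sheaf $E$ on $C$ with $\pi_*E=\cD$. It is torsion free and $\dim_KD=n$, so it is a vector bundle of rank $n$. Moreover $\chi(E)=\chi(\cD)$.

\begin{prop}\label{nosub}
We have $m(E)=0$.
\end{prop}
\begin{proof}
The unit of $\cD$ is a nonzero section of $E$, so $m(E)\ge0$.

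Conversely, let $A$ be a line bundle with $H^0(E\otimes A^{-1})\ne0$. Realize $A^{-1}$ as a subsheaf of the constant sheaf $K$. Then
$$\mathcal M:=\pi_*(E\otimes A^{-1})=\cD\cdot\pi_*(A^{-1})\subset D .$$
The twist is made on the right, so $\mathcal M$ is stable under left multiplication by $\cD$.

A nonzero global section of $\mathcal M$ is a nonzero element $d\in D$. The map
$$\cD\longrightarrow\mathcal M,\qquad a\longmapsto ad$$
is $\cO_B$-linear, and it is injective because $D$ is a division algebra. Both sides have rank $n^2$, so its cokernel is a torsion sheaf. Hence
$$\chi(E)=\chi(\cD)\le\chi(\mathcal M)=\chi(E\otimes A^{-1})=\chi(E)-n\deg A .$$
This gives $\deg A\le0$.
\end{proof}

By \eqref{RR} and Lemma \ref{order}, the slope of $E$ is
$$\mu(E)=g-1+\frac{\chi(\cD)}n=g-n\gamma-\frac{(n-1)(\delta-2)}2 .$$
This proves the following.

\begin{thm}\label{lower}
Let $K/F$ be separable of degree $n$, where $F$ has genus $\gamma$. Suppose that two distinct places of $F$, of total degree $\delta$, are non-split in $K$. Then
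$$c(n,K)\ \ge\ g-n\gamma-\frac{(n-1)(\delta-2)}2 .$$
\end{thm}

The loss with respect to Minkowski's bound does not depend on $g$.

\subsection{Optimality of Minkowski's bound}
Take $\gamma=0$ and $\delta=2$ in Theorem \ref{lower}, and apply Lemmas \ref{mink} and \ref{sum}.

\begin{cor}\label{equality}
Let $K/k(t)$ be separable of degree $n$, and suppose that two rational places of $k(t)$ are non-split in $K$. Then $c(an,K)=g$ for every integer $a\ge1$.
\end{cor}

For covers with full monodromy over a large field, the hypothesis is automatic.

\begin{cor}\label{monodromy}
There is a constant $q_0(g,n)$ with the following property. Suppose that $q\ge q_0(g,n)$ and that $K/k(t)$ is separable of degree $n$ with geometric monodromy group $S_n$. Then $c(n,K)=g$.
\end{cor}
\begin{proof}
The Galois closure of $K/k(t)$ has group $S_n$ and constant field $k$. It is a compositum of $n$ conjugates of $K$, so Castelnuovo's inequality \cite[\S 3.11]{St} bounds its genus in terms of $g$ and $n$.

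By the Chebotarev density theorem \cite[\S 6.4]{FJ}, the number of unramified rational places of $k(t)$ whose Frobenius is an $n$-cycle is $q/n+O_{g,n}(\sqrt q)$. These places are inert in $K$, and for large $q$ there are at least two of them.
\end{proof}

It remains to exhibit such fields over every $k$.

\begin{thm}\label{optimal}
For every prime power $q$ and every $n\ge2$ there are function fields $K/\F_q$ of arbitrarily large genus with $c(n,K)=g$. If $n$ is even, there is one of every genus $g\ge1$.
\end{thm}
\begin{proof}
Let $\ell$ be a prime factor of $n$, with $\ell=2$ if $n$ is even.

If $\ell\ne p$, let $a\ge2$ be prime to $\ell$. Let $f\ne t$ be a monic irreducible polynomial of degree $a-1$, and consider
$$y^\ell=t\,f(t),\qquad g=\tfrac12(\ell-1)(a-1).$$
If $\ell=p$, let $a\ge1$ be prime to $p$, and consider
$$y^p-y=t^a+t^{-1},\qquad g=\tfrac12(p-1)(a+1).$$
In both cases $K=k(t,y)$ is separable of degree $\ell$ over $k(t)$ and totally ramified at $0$ and $\infty$. The genus is given by the Riemann--Hurwitz formula. Corollary \ref{equality} yields $c(n,K)=g$. For $\ell=2$, every $g\ge1$ occurs.
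\end{proof}

\begin{rmk}
Suppose that $B=\mathbb P^1$ and that $v_1,v_2$ are rational and inert. Choose $x_i\in C(\F_{q^n})$ above $v_i$. By Lang's theorem there is a line bundle $L$ of degree $g-1$ over $\F_{q^n}$ whose Frobenius conjugate is $L(x_1-x_2)$. Its twists by line bundles of degree $0$ on $C$ have the same property, and Drinfeld's vanishing lemma \cite{Dr,Mu} says that none of them has a nonzero section. The direct image of $L$ on $C$ therefore attains Minkowski's bound. This is the second argument mentioned in the introduction.
\end{rmk}

\section{An upper bound for fields with many places}

We now return to an arbitrary $K$. Minkowski's argument produces one section and ignores its zeros. We take a slightly larger space of sections and count their zeros on average.

\subsection{The average number of zeros of a section}
For an integer $t\ge1$ put
$$S_t=\sum_{j=1}^{t-1}N_j(K)\,\frac{q^{n(t-j)}-1}{q^{nt}-1}.$$
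In particular $S_2=N(K)/(q^n+1)$.

\begin{lemma}\label{average}
Let $E$ be a bundle of rank $n$ with $h^0(E)\ge nt$. Then $E$ has a nonzero section $s$ with $\deg\dv(s)\ge S_t$.
\end{lemma}
\begin{proof}
Choose a subspace $V\subset H^0(E)$ of dimension $nt$. For $0\ne s\in V$ we have
$$\deg\dv(s)=\sum_{(v,i):\ \dv(s)\ge iv}\deg v,$$
where $v$ runs over the places of $K$ and $i\ge1$.

Fix a pair $(v,i)$ with $j=i\deg v<t$. The space $H^0(E|_{iv})$ has dimension $nj$. Hence at least $q^{n(t-j)}-1$ nonzero elements of $V$ vanish on $iv$. For fixed $j$, the sum of $\deg v$ over these pairs is $N_j(K)$. So the average of $\deg\dv(s)$ over the $q^{nt}-1$ nonzero elements of $V$ is at least $S_t$.
\end{proof}

\begin{prop}\label{plotkin}
For every $t\ge1$ we have $c(n,K)<g+t-S_t$. If $c(n,K)=g$, then $S_t\le t-1$.
\end{prop}
\begin{proof}
Let $E$ be a bundle of rank $n$ attaining $c(n,K)$. Choose a line bundle $A$ with
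$$nt\le\chi(E\otimes A^{-1})<n(t+1).$$
Lemma \ref{average}, applied to $E\otimes A^{-1}$, gives $m(E)\ge\deg A+S_t$. By \eqref{RR},
$$c(n,K)\le\mu(E)-\deg A-S_t=g-1+\frac{\chi(E\otimes A^{-1})}n-S_t .$$
This proves the first claim.

If $c(n,K)=g$, then $\mu(E)$ is an integer. So $\chi(E\otimes A^{-1})$ is divisible by $n$ and equals $nt$. The same inequality now reads $g\le g-1+t-S_t$.
\end{proof}

\subsection{The bound in terms of the zeta function}
Let $\zeta_K(s)=\prod_v(1-q^{-s\deg v})^{-1}$, and put
$$\kappa_n(K)=-\frac{\zeta_K'(n)}{\zeta_K(n)\log q}=\sum_v\frac{\deg v}{q^{n\deg v}-1}=\sum_{j\ge1}N_j(K)\,q^{-nj}.$$

\begin{thm}\label{upper}
For every function field $K/\F_q$ of genus $g$ and every $n\ge2$, the following hold.
\begin{enumerate}
\item If $N(K)>q^n+1$, then $c(n,K)<g$.
\item $\displaystyle c(n,K)<g+2-\frac{N(K)}{q^n+1}$.
\item $\displaystyle c(n,K)<g-\kappa_n(K)+\frac{\log_q(6g+6)}{n-1}+2$.
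\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) are Proposition \ref{plotkin} for $t=2$.

For (3), note that for $j<t$ we have
$$\frac{q^{n(t-j)}-1}{q^{nt}-1}\ge q^{-nj}-q^{-nt}.$$
The Weil bound gives $N_j(K)\le(2g+2)q^j$. Therefore
$$\kappa_n(K)-S_t\le q^{-nt}\sum_{j<t}N_j(K)+\sum_{j\ge t}N_j(K)q^{-nj}\le(6g+6)\,q^{-(n-1)t}.$$
Let $t$ be the least integer with $q^{(n-1)t}\ge6g+6$. Then $S_t\ge\kappa_n(K)-1$ and $t<1+\log_q(6g+6)/(n-1)$. Now apply Proposition \ref{plotkin}.
\end{proof}

\section{The size of $g-c(n,K)$}\label{sec:range}

We use the following theorem of Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHKPWZ}. For every $q$ there is a constant $a_q>0$ such that, for every $g$, some curve of genus $g$ over $\F_q$ has at least $a_q\,g$ rational points. Put
$$\varepsilon=\varepsilon(q,n)=\frac{a_q}{q^n+1}>0 .$$

\begin{thm}\label{notfunction}
Fix $q$ and $n\ge2$. For infinitely many $g$, and for all $g\ge1$ if $n$ is even, there are function fields $K,K'$ of genus $g$ over $\F_q$ with
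$$c(n,K)=g,\qquad c(n,K')<(1-\varepsilon)g+2 .$$
In particular the Hermite constant is not determined by $n$, $q$ and $g$.
\end{thm}
\begin{proof}
Take $K$ from Theorem \ref{optimal}. Take $K'$ of the same genus with $N(K')\ge a_q\,g$, and apply Theorem \ref{upper}(2).
\end{proof}

The two bounds also apply to one and the same field. This shows that the term $n\gamma$ in Theorem \ref{lower} has the correct order of magnitude for fixed $q$ and $n$.

\begin{thm}\label{orders}
Fix $q$ and $n\ge2$, and let $\gamma\ge2/a_q$ be an integer. There are function fields $K/\F_q$ of arbitrarily large genus $g$, of degree $n$ over a function field of genus $\gamma$, such that
$$\varepsilon\gamma-2\ <\ g-c(n,K)\ \le\ n\gamma .$$
\end{thm}
\begin{proof}
Let $F$ have genus $\gamma$ and $N(F)\ge a_q\gamma\ge2$. Let $T$ be a finite set of places of $F$ containing all rational places. By weak approximation there is $u\in F$ of valuation $1$ at every place in $T$. Let $K=F(y)$, where
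$$y^n+uy+u=0 .$$
This polynomial is Eisenstein at every place in $T$, and its derivative is nonzero. So $K/F$ is separable of degree $n$ and totally ramified above $T$. In particular $K$ has constant field $k$, and $N(K)\ge N(F)$.

Theorem \ref{lower}, applied to two rational places of $F$, gives the right-hand inequality. Theorem \ref{upper}(2) gives the left-hand one. Finally
$$2g-2\ge n(2\gamma-2)+(n-1)|T|,$$
so $g$ tends to infinity with $|T|$.
\end{proof}

\section{Examples}

\begin{example}[Genus $2$ over $\F_2$]
Consider
$$K:\ y^2+y=t^3+t^{-1},\qquad K':\ y^2+y=\frac{t^2+t}{t^3+t+1}.$$
Both fields have genus $2$. The places $0$ and $\infty$ ramify in $K$, so $c(2,K)=2$ by Corollary \ref{equality}. All three rational places of $\F_2(t)$ split in $K'$. Hence $N(K')=6>2^2+1$, and $c(2,K')\le3/2$ by Theorem \ref{upper}(1). So the hypothesis on non-split places in Corollary \ref{equality} cannot be dropped.
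\end{example}

\begin{example}[Hermitian curves]
Let $q=r^2$, and let $K$ be given by $x^{r+1}=y^r+y$, so that $g=r(r-1)/2$. The extension $K/k(y)$ is separable of degree $r+1$ and totally ramified at $0$ and $\infty$. Thus $c(r+1,K)=g$. Here Minkowski's bound is attained in a rank close to $\sqrt{2g}$.
\end{example}

\begin{example}[Optimal towers]
Let $q$ be a square. The tower $(K_i)$ of Garcia and Stichtenoth \cite{GS} has genera $g_i\to\infty$ and satisfies $N(K_i)/g_i\to\sqrt q-1$. Since $\kappa_n(K_i)\ge N(K_i)/(q^n-1)$, Theorem \ref{upper}(3) gives
$$\limsup_{i\to\infty}\frac{c(n,K_i)}{g_i}\le1-\frac{\sqrt q-1}{q^n-1}\qquad(n\ge2).$$
\end{example}

\begin{rmk}
Theorem \ref{upper} gives no improvement when $q$ is large compared with $g$. In that range we do not know, for general $n$, whether $c(n,K)=g$ forces the gonality of $C$ to be bounded in terms of $n$.
\end{rmk}

\end{document}
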